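\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of the existence of oscillating solutions \\ in non-monotone Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Cirant's theorem on local and global bifurcation of oscillating solutions in non-monotone Mean-Field Games with two populations. With the logarithm of the density as an unknown, the system becomes a smooth and compact fixed point problem after inverting only heat operators with constant coefficients. The bifurcation times are the zeros of an explicit sinusoid, and transversality holds because these zeros are simple. Short horizons are excluded by the maximum principle. We also show that the regularity in the original statement needs a correction at the corners of the space-time cylinder.
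\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35K55, 35B32, 49N80.}

\section{Introduction}

This note concerns the Mean-Field Game (MFG) system with two populations
\begin{equation}\label{MFG}
\begin{cases}
-\partial_s u_i - \sigma \Delta u_i + \frac12|\nabla u_i|^2 = V_i(m_1,m_2) & \text{in $Q_T=\Omega\times(0,T)$,}\\
\partial_s m_i - \sigma\Delta m_i - \diverg(m_i\nabla u_i)=0 & \text{in $Q_T$,}\\
\partial_\nu u_i=\partial_\nu m_i=0 & \text{on $\partial\Omega\times(0,T)$,}\\
m_i(\cdot,0)=1,\quad u_i(\cdot,T)=0 & \text{on $\Omega$,}
\end{cases}
\qquad i=1,2,
\end{equation}
where $\sigma>0$ and $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $\nu$, normalized by $|\Omega|=1$. In the theory initiated in \cite{HCM,LL}, $m_i$ is the density of the $i$-th population at a Nash equilibrium, and $u_i$ is its value function. Whatever the horizon $T$, there is the \emph{trivial} solution $\bar u_i=(T-s)V_i(1,1)$, $\bar m_i=1$.

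Solutions are unique for monotone couplings \cite{C15,LL} and for short horizons \cite{BC,BF}. Cirant \cite{Cir} proved that, outside these regimes, branches of solutions oscillating in time bifurcate from the trivial one at infinitely many values of $T$. Related bifurcation results are known for stationary \cite{CV} and time-periodic \cite{CN} problems. Our purpose is to give a simpler proof of the main theorem of \cite{Cir}, of which we know no proof other than the original one.

The assumption on $V=(V_1,V_2)$ is that of \cite{Cir}:
\begin{equation}\label{Vass}
\begin{split}
\bullet\ &\text{$V$ is smooth and bounded on $(0,\infty)^2$,}\\
\bullet\ &\text{its Jacobian matrix $J$ at $(1,1)$ has real eigenvalues $a_1<0\le a_2$.}
\end{split}
\end{equation}
We fix eigenvectors $\xi_1,\xi_2\in\R^2$ of $J$ for $a_1,a_2$; they are the columns of the matrix $\Xi$ of \cite{Cir}. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the Neumann eigenvalues of $-\Delta$ in $\Omega$, and $(\psi_k)_{k\ge0}$ a corresponding orthonormal basis of eigenfunctions.

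Solutions with different horizons are compared by rescaling them to $Q:=Q_1$ through $s=Tt$. Fix $\alpha\in(0,1)$. By a solution we mean a triple $(u,m,T)\in[C^{2+\alpha,1+\alpha/2}(\overline Q)]^4\times(0,\infty)$ satisfying \eqref{MFG}, and $S$ is the closure in this space of the set of non-trivial solutions. To describe higher regularity, we put
\[
D:=\overline Q\quad\text{if $N=1$},\qquad\qquad D:=\overline Q\setminus(\partial\Omega\times\{0,1\})\quad\text{if $N\ge2$}.
\]

\begin{thm}\label{main}
Assume \eqref{Vass}, that $\lambda_1$ is simple, and that $\sigma^2\lambda_1<-a_1<\sigma^2\lambda_2$. For an integer $n\ge1$, let
\[
\omega=\sqrt{\lambda_1(-a_1-\sigma^2\lambda_1)},\qquad \theta=\arctan\frac{\omega}{\sigma\lambda_1},\qquad T_n^*=\frac{n\pi-\theta}{\omega}.
\]
Then $(\bar u,\bar m,T_n^*)\in S$, and the connected component $C_n$ of $S$ through this point
\begin{itemize}
\item[i)] contains a point $(\bar u,\bar m,\widetilde T)$ with $\widetilde T\ne T_n^*$, or
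\item[ii)] is unbounded.
\end{itemize}
Near $(\bar u,\bar m,T_n^*)$, the set $C_n$ is a $C^1$ curve, with parameter $\eps$, along which
\begin{equation}\label{expa}
T=T_n^*+O(\eps),\qquad m(x,s)=(1,1)+\eps\,\psi_1(x)\sin(\omega s)\,\xi_1+o(\eps).
\end{equation}

Moreover, all solutions are smooth on $D$. The conclusions above hold, with the same sets $S$ and $C_n$, when the topology is strengthened by the $C^{4+\alpha,2+\alpha/2}$ norms on compact subsets of $D$.
\end{thm}

This is \cite[Theorem 1.1]{Cir}, with one correction. That theorem is set in $C^{4+\alpha,2+\alpha/2}(Q_T)$, and for $N=1$ we obtain it as stated. For $N\ge2$ we claim only $C^{2+\alpha,1+\alpha/2}$ regularity at the corners $\partial\Omega\times\{0,T\}$. An exception at the corners is unavoidable: if the $C^{4+\alpha,2+\alpha/2}$ norm is taken over the whole cylinder, the statement is false when $\Omega$ is an elongated ellipse (Remark \ref{corner}).

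From \cite{Cir} we keep the choice of $T$ as a parameter, the expansion in eigenfunctions, and the use of the classical theorems of Crandall and Rabinowitz. The work lies in checking the hypotheses of these theorems, and each of its three parts becomes simpler.

First, the fixed point map of \cite{Cir} solves a nonlinear Hamilton--Jacobi equation and then a Fokker--Planck equation. Its compactness and differentiability rest on gradient estimates and stability for quasilinear problems. We invert only heat operators with constant coefficients, which makes both properties immediate.

Secondly, the linearized problem is treated in \cite[Lemmas 2.5--2.8 and Theorem 2.9]{Cir} by eliminating $u$. This leads to second order equations with $T$-dependent Robin conditions, a description of the range by the Fredholm alternative, and the evaluation of an integral. We keep both unknowns, as is done in \cite{CN}, and read kernel and transversality from one entry of a $2\times2$ matrix exponential. This is the usual shooting method for ordinary differential equations; a similar planar system gives the critical horizons of the two-state game in \cite{HL}.

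Thirdly, \cite{Cir} uses the uniqueness theorem of \cite{BC} to keep branches away from $T=0$. We get an explicit lower bound on $T$ from the maximum principle. It relies on a logarithmic form of the Hopf--Cole change of variables for quadratic MFG, for which we refer to Gu\'eant \cite{Gue}.

Section \ref{s_bif} contains the proof, which uses no result on MFG, followed by two remarks.

\section{Bifurcation analysis}\label{s_bif}

\subsection{Notations and preliminaries}

We abbreviate the parabolic H\"older space $C^{\ell,\ell/2}$ to $\Hc^\ell$, the domain being $\overline Q$ unless otherwise specified. For $\kappa>0$, consider the heat equation
\begin{equation}\label{heat}
\partial_t f-\kappa\Delta f=g\ \text{ in $Q$},\qquad \partial_\nu f=0\ \text{ on $\partial\Omega\times(0,1)$},\qquad f(\cdot,0)=0.
\end{equation}
By Schauder theory \cite[Theorem IV.5.3]{LSU}, for each $g\in\Hc^\alpha$ it has a unique solution $f\in\Hc^{2+\alpha}$, and the map $g\mapsto f$ is bounded.

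We also need the standard local and global bifurcation theorem. Part (a) is \cite[Theorem 1.7]{CR}. Part (b) is the alternative of Rabinowitz \cite{Rab}, in the form given in \cite[Theorem II.3.3 and the discussion following Theorem II.4.4]{Kiel}.

\begin{thm}\label{abstract}
Let $X$ be a real Banach space, and let $G:X\times\R\to X$ be a smooth map that sends bounded sets to relatively compact sets, with $G(0,\cdot)=0$. Put $F(z,\tau)=z-G(z,\tau)$. Assume that for some $\tau^*\in\R$ and $z^*\ne0$,
\[
\ker D_zF(0,\tau^*)=\R z^*,\qquad \partial_\tau D_zF(0,\tau^*)z^*\notin\ran D_zF(0,\tau^*).
\]
\begin{itemize}
\item[(a)] Near $(0,\tau^*)$, the zero set of $F$ consists of the line $z=0$ and of a $C^1$ curve $(z(\eps),\tau(\eps))$ with $z(\eps)=\eps z^*+o(\eps)$ and $\tau(0)=\tau^*$.
\item[(b)] The connected component of $(0,\tau^*)$ in the closure of $\{F=0,\ z\neq0\}$ is unbounded, or contains a point $(0,\tau)$ with $\tau\ne\tau^*$.
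\end{itemize}
\end{thm}

For any solution of \eqref{MFG}, the comparison principle for the linear equation satisfied by $m_i$ gives
\begin{equation}\label{pos}
m_i(x,s)\ge e^{-s\|\Delta u_i\|_\infty}>0.
\end{equation}
We may therefore use as unknown the pair $z=(v,w)$ of $\R^2$-valued functions on $\overline Q$ given by
\[
v_i(x,t)=(u_i-\bar u_i)(x,Tt),\qquad w_i(x,t)=\log m_i(x,Tt).
\]
Let $W(w)=V(e^{w_1},e^{w_2})-V(1,1)$. This function is smooth and bounded on all of $\R^2$, with $W(0)=0$ and $W'(0)=J$. After dividing its second equation by $m_i$, system \eqref{MFG} reads
\begin{equation}\label{sys}
\begin{cases}
\frac1T\partial_t v_i+\sigma\Delta v_i=\frac12|\nabla v_i|^2-W_i(w),\\[2pt]
\frac1T\partial_t w_i-\sigma\Delta w_i-\Delta v_i=\nabla w_i\cdot\nabla(v_i+\sigma w_i),
\end{cases}
\end{equation}
for $z$ in the Banach space
\[
X=\{(v,w)\in[\Hc^{2+\alpha}]^4:\ \partial_\nu v=\partial_\nu w=0\text{ on }\partial\Omega\times(0,1),\ \ v(\cdot,1)=w(\cdot,0)=0\}.
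\]
The change of unknowns is a homeomorphism between the solution sets of \eqref{MFG} and \eqref{sys}, and takes the trivial solution to $z=0$.

\begin{lem}\label{short}
Let $|\cdot|$ be the maximum norm on $\R^2$, and $\Lambda=\sup_{\zeta\ne0}|W(\zeta)|/|\zeta|\in(0,\infty)$. If $z\in X\setminus\{0\}$ solves \eqref{sys}, then $T\ge\sigma/\Lambda$.
\end{lem}

\begin{proof}
Put $r_i=v_i+2\sigma w_i$. Adding $2\sigma$ times the second equation of \eqref{sys} to the first, we get
\[
\tfrac1T\partial_t r_i-\sigma\Delta r_i=\tfrac12\nabla r_i\cdot\nabla r_i-W_i(w),\qquad r_i(\cdot,0)=v_i(\cdot,0).
\]
Regard the quadratic terms in the equations for $v_i$ and $r_i$ as drift terms, and let $K=\|W(w)\|_\infty$. The maximum principle, applied backward in time to $v_i$ and then forward to $r_i$, gives
\[
|v_i|\le TK(1-t),\qquad |r_i|\le TK(1+t).
\]
Hence $2\sigma\|w\|_\infty=\|r-v\|_\infty\le2TK\le2T\Lambda\|w\|_\infty$. If $T<\sigma/\Lambda$, then $w=0$, so $K=0$ and $v=0$.
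\end{proof}

We write \eqref{sys} as $L_Tz=R(z)$, where $L_Tz$ is the left-hand side and $R(z)$ is the right-hand side. Both belong to $Y=[\Hc^\alpha]^4$.

\begin{lem}\label{compact}
The operator $L_T:X\to Y$ is an isomorphism for every $T>0$. The map $G(z,\tau)=L_{e^\tau}^{-1}R(z)$ is smooth from $X\times\R$ to $X$, and sends bounded sets to relatively compact sets.
\end{lem}

\begin{proof}
To invert $L_T$, solve \eqref{heat} with time reversed to find $v$, and then solve \eqref{heat} to find $w$. Since $T\mapsto L_T$ is smooth in the operator norm, so is $T\mapsto L_T^{-1}$.

The linear map $z\mapsto(z,\nabla z)$ is bounded from $X$ to $\Hc^{1+\alpha}$, hence compact into $\Hc^\alpha$. Now $R(z)$ is a smooth function of the values of $(z,\nabla z)$. Composition with a smooth function is a smooth map on $\Hc^\alpha$, by Taylor's formula in this Banach algebra. Thus $R:X\to Y$ is smooth and sends bounded sets to relatively compact sets, and the same follows for $G$.
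\end{proof}

\subsection{The linearized system}

The linearization of \eqref{sys} at $z=0$ is the operator $M_T=L_T-R'(0):X\to Y$, that is,
\[
M_T(v,w)=\big(\tfrac1T\partial_tv+\sigma\Delta v+Jw,\ \ \tfrac1T\partial_tw-\sigma\Delta w-\Delta v\big).
\]
Its derivative with respect to $T$ is $M_T'=-T^{-2}\partial_t$.

\begin{lem}\label{linear}
Under the assumptions of Theorem \ref{main}, let $T=T_n^*$. Then $\ker M_T$ is spanned by $z^*=(v^*,w^*)$, where
\[
v^*=-\frac{\omega\sin(\omega Tt+\theta)}{\lambda_1\sin\theta}\,\psi_1(x)\,\xi_1,\qquad w^*=\sin(\omega Tt)\,\psi_1(x)\,\xi_1,
\]
and $M_T'z^*\notin\ran M_T$.
\end{lem}

\begin{proof}
The functions $\psi_k\xi_j$, for $k\ge0$ and $j=1,2$, form a basis of $L^2(\Omega;\R^2)$. Fix $(k,j)$. For $z=(v,w)\in X$, let $y(t)\in\R^2$ be the pair of coefficients of $v(\cdot,t)$ and $w(\cdot,t)$ along $\psi_k\xi_j$. By Green's formula, the corresponding coefficients of $M_Tz$ are
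\[
\tfrac1Ty'-Ay,\qquad\text{where}\quad
A=\begin{bmatrix}\sigma\lambda_k&-a_j\\-\lambda_k&-\sigma\lambda_k\end{bmatrix},\quad A^2=\mu I,\quad \mu=\lambda_k(\sigma^2\lambda_k+a_j).
\]
With $e_1=(1,0)$, the conditions $w(\cdot,0)=0$ and $v(\cdot,1)=0$ become
\begin{equation}\label{bc}
y(0)=ce_1\ \text{ for some $c\in\R$},\qquad e_1\cdot y(1)=0.
\end{equation}
Set $d(s)=e_1\cdot e^{sA}e_1$.

\emph{The kernel.} If $M_Tz=0$, then $y(t)=ce^{tTA}e_1$ and $c\,d(T)=0$. For $(k,j)\ne(1,1)$ our assumptions give $\mu\ge0$. All terms of the power series of $d$ are then non-negative, so $d(T)\ge1$ and $y=0$. For $(k,j)=(1,1)$ we have $\mu=-\omega^2$, so $e^{sA}=\cos(\omega s)I+\omega^{-1}\sin(\omega s)A$. Since $\cot\theta=\sigma\lambda_1/\omega$,
\[
e^{sA}e_1=\Big(d(s),\,-\frac{\lambda_1}{\omega}\sin(\omega s)\Big),\qquad d(s)=\frac{\sin(\omega s+\theta)}{\sin\theta}.
\]
As $\omega T+\theta=n\pi$, we have $d(T)=0$ and $d'(T)\neq0$. The kernel is thus one-dimensional, and $c=-\omega/\lambda_1$ gives $z^*$.

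\emph{Transversality.} Keep $(k,j)=(1,1)$. The pair of coefficients of $M_T'z^*$ is a non-zero multiple of $Ae^{tTA}e_1$. If $M_T'z^*$ belonged to $\ran M_T$, some $y$ satisfying \eqref{bc} would therefore solve $y'-TAy=Ae^{tTA}e_1$. But then
\[
y(t)=(cI+tA)e^{tTA}e_1,\qquad e_1\cdot y(1)=c\,d(T)+d'(T)=d'(T)\ne0,
\]
which contradicts \eqref{bc}.
\end{proof}

\subsection{Global bifurcation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T=e^\tau$ and $F(z,\tau)=z-G(z,\tau)$, with $G$ as in Lemma \ref{compact}. The zeros of $F$ are the solutions of \eqref{sys}, and $D_zF(0,\tau)=L_T^{-1}M_T$. At $T=T_n^*$ we have $M_Tz^*=0$, so that $\partial_\tau D_zF(0,\tau)z^*=TL_T^{-1}M_T'z^*$. By Lemma \ref{linear}, Theorem \ref{abstract} applies at $\tau^*=\log T_n^*$.

Part (a) shows that $(\bar u,\bar m,T_n^*)\in S$, and that near this point $S$, and hence $C_n$, is a $C^1$ curve. Along it $T=T_n^*+O(\eps)$ and
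\[
m(x,Tt)=(e^{w_1},e^{w_2})=(1,1)+\eps\,\psi_1(x)\sin(\omega T_n^*t)\,\xi_1+o(\eps).
\]
Replacing $T_n^*t$ by $s=Tt$ makes an error $O(\eps^2)$, which gives \eqref{expa}.

Suppose that i) fails. Since $\tau$ is bounded below on $C_n$ by Lemma \ref{short}, part (b) shows that $T+\|z\|_X$ is unbounded on $C_n$. If $(u,m,T)$ were bounded on $C_n$, then $T$ would stay in a compact subset of $(0,\infty)$, and $m$ would stay away from zero by \eqref{pos}. Then $z$ would be bounded as well. Hence ii) holds.

It remains to pass to the stronger norms, by the usual bootstrap. If $N=1$, extend $z$ by even reflections to a solution of \eqref{sys} on $\R\times[0,1]$, and let $D$ stand for this strip, which has no corners. We use the local form of Schauder theory \cite[Chapter IV, \S\S5 and 10]{LSU}: if $f$ solves \eqref{heat}, or the Cauchy problem on the strip with $f(\cdot,0)=0$, and $\ell>0$ is not an integer, then bounds for $f$ in $L^\infty$ and for $g$ in $\Hc^{\ell}_{\rm loc}(D)$ give bounds for $f$ in $\Hc^{\ell+2}_{\rm loc}(D)$, locally uniformly in $\kappa$.

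Let $(z,T)$ range over a set of solutions that is compact in $X\times(0,\infty)$. If $z$ is bounded in $\Hc^\ell_{\rm loc}(D)$, then $R(z)$ is bounded in $\Hc^{\ell-1}_{\rm loc}(D)$. By \eqref{sys}, first $v$ and then $w$ are bounded in $\Hc^{\ell+1}_{\rm loc}(D)$. Starting from $\ell=2+\alpha$, we find that $z$ is bounded in $C^\infty(D)$. By the Arzel\`a--Ascoli theorem, a sequence of solutions that converges in $X\times(0,\infty)$ thus converges in $C^\infty(D)$. So $S$ and $C_n$ do not change in the stronger topology, and the alternative persists. Finally, along the local curve, with dots for $\eps$-derivatives,
\[
L_T\dot z=R'(z)\dot z+\dot T\,T^{-2}\partial_tz .
\]
Here $R'(z)$ is a first order operator with coefficients bounded in $C^\infty(D)$, so the same induction bounds $\dot z$ in $C^\infty(D)$. Being continuous in $X$, the map $\eps\mapsto\dot z$ is then continuous in $C^\infty(D)$. Hence $z(\eps)=\int_0^\eps\dot z$ is a $C^1$ curve, and \eqref{expa} holds, in the stronger norms too.
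\end{proof}

\subsection{Additional remarks}

The following remarks are not needed for the proof.

\begin{rem}\label{corner}
\textit{Failure of $C^{4+\alpha,2+\alpha/2}$ regularity at the corners.}
Let $\Omega\subset\R^2$ be an ellipse of unit area. We take it elongated enough for $\lambda_1$ to be simple; this holds for every convex planar domain with a large enough ratio of diameter to width \cite[Proposition 2.4]{BB}. Let $V$ be any coupling as in Theorem \ref{main}. We show that no non-trivial solution near $(\bar u,\bar m,T_n^*)$ is of class $C^{4+\alpha,2+\alpha/2}(\overline Q)$.

Consider a solution in this class. Differentiating the Neumann conditions in time gives $\partial_\nu\partial_su_i=\partial_\nu\partial_sm_i=0$ up to $s=0$. At $s=0$ we have $m\equiv(1,1)$, so \eqref{MFG} reduces to
\[
\partial_sm_i=\Delta u_i,\qquad \tfrac12|\nabla u_i|^2=V_i(1,1)+\partial_su_i+\sigma\partial_sm_i .
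\]
Therefore $\partial_\nu|\nabla u_i|^2=0$ on $\partial\Omega\times\{0\}$. On the other hand, differentiating $\nabla u_i\cdot\nu=0$ along the tangent vector $\nabla u_i$ gives $\partial_\nu|\nabla u_i|^2=-2\gamma|\nabla u_i|^2$, where $\gamma>0$ is the curvature of $\partial\Omega$. Hence $\nabla u_i(\cdot,0)=0$ on $\partial\Omega$ for $i=1,2$.

The non-trivial solutions near the bifurcation point lie on the local curve, where Lemma \ref{linear} gives
\[
\nabla u_i(\cdot,0)=-\eps\,\frac{\omega}{\lambda_1}\,(\xi_1)_i\,\nabla\psi_1+o(\eps)\qquad\text{uniformly on $\overline\Omega$}.
\]
So it is enough to check that $\nabla\psi_1\not\equiv0$ on $\partial\Omega$. Otherwise $\psi_1$ is constant on $\partial\Omega$, and each $f=\partial_{x_j}\psi_1$ has zero mean, vanishes on $\partial\Omega$ and solves $-\Delta f=\lambda_1f$. Thus $\int_\Omega|\nabla f|^2=\lambda_1\int_\Omega f^2$, and $f$ is a multiple of $\psi_1$ by the variational characterization and the simplicity of $\lambda_1$. It follows that $\psi_1=Ce^{b\cdot x}$ for some $C\neq0$ and $b\in\R^2$, which contradicts $\int_\Omega\psi_1=0$.
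\end{rem}

\begin{rem}
\textit{On the spectral assumptions.}
These enter only through Lemma \ref{linear}. For any pair $(k,j)$, either $d\ge1$ on $(0,\infty)$, or $d$ is a sinusoid and all its zeros are simple. The proof therefore gives a local curve and the global alternative whenever $J$ is diagonalizable over $\R$ and $d(T)=0$ for exactly one pair $(k,j)$. This includes the non-resonant case discussed in \cite[Section 2.4]{Cir}.
\end{rem}

\end{document}
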